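# Can arms be eliminated and recruited without losing the guarantee of correct selection?

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical way to select the $b$ best of $K$ arms is to sample them in rounds, eliminating arms that fall $r$ behind and recruiting arms that pull $r$ ahead. For Bernoulli arms that are never removed, the probability of correct selection has a closed-form lower bound. Leu and Levin conjectured in 2008 that the same bound holds under elimination and recruitment. We prove this conjecture for all $K$, $b$ and $r$. The proof treats each removal as a source of selection bias and shows that this bias always has the favorable sign. The result holds for every one-parameter exponential family and allows the removals to be timed arbitrarily. We also give examples showing why a direct monotonicity argument fails, derive an indifference-zone guarantee, and state what remains open.

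## 1 Introduction

Choosing the best few of several populations is a basic problem in sequential analysis. Suppose that $K$ coins have success odds $w_1\ge\dots\ge w_K$ and that we want the best $b$ of them. In the nonadaptive procedure, all coins are tossed in every round until the $b$-th largest tally exceeds the $(b+1)$-th largest by a prescribed integer $r$. The probability of correct selection (CS) then satisfies

$$
\mathbb P(\mathrm{CS})\ \ge\ \frac{w_1^r\cdots w_b^r}{\sum_{S\subseteq[K],\,|S|=b}\ \prod_{j\in S}w_j^r}. \tag{1}
$$

In practice, one prefers to stop sampling an arm once its fate is clear. An arm can be discarded when it trails the $b$-th largest tally by $r$ (*elimination*), or accepted when it leads the $(b+1)$-th largest by $r$ (*recruitment*). These rules define the adaptive Levin–Robbins–Leu (LRL) procedures. They take irreversible decisions early and leave the arms with different sample sizes, so the likelihood ratio argument behind (1) no longer applies. Leu and Levin [2008] conjectured that (1) is nevertheless true. In this paper, we prove their conjecture.

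As a concrete example, consider a trial that must carry five of ten treatments forward. The designer uses (1) to choose $r$, and then drops inferior treatments during the trial so that fewer patients receive them. Our result shows that the advertised probability of correct selection remains valid. It also remains valid if the data are examined only occasionally, or if the responses are Gaussian or Poisson.

**Related work and our contributions.** We go through earlier work in roughly chronological order.

Sequential elimination goes back at least to Paulson [1964], and Bechhofer, Kiefer and Sobel [1968] developed identification procedures for exponential families. Levin and Robbins [1981] studied the case $b=1$ and conjectured (1) under elimination. That case was proved by Leu and Levin [1999]. Leu and Levin [2008] introduced the procedures for general $b$, proved (1) for the nonadaptive one, and stated the conjecture that we study.

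The closest work is that of Levin and Leu [2013]. They reduced the conjecture to an algebraic "key inequality" and established it for up to seven populations by computer algebra. They later studied positivity properties related to this inequality [Levin and Leu, 2020]. To our knowledge, no proof for general $K$ and $b$ has appeared. The idea of reducing the problem to an inequality at a single removal is theirs. Our form of the reduction uses a uniformly random labeling of the arms, a device also used by Frazier [2014] to analyze elimination for $b=1$.

Our approach has a parallel in the study of bias in multi-armed bandits. Shin, Ramdas and Rinaldo [2019] determine the sign of the bias of a sample mean in three steps. They represent the experiment by a table, use monotonicity in a single entry to sign the effect of one step, and add the steps with a sub- or supermartingale. Our argument for the selected subset has a similar outline. Their theorem does not apply directly, and in our problem the natural termwise monotonicity is false (Example 3). What survives is a pair of one-entry comparisons, in which the removed arm is replaced either by a leading arm or by a trailing one. Our main technical contribution is an induction that carries both comparisons at once. It proves the one-step inequality for any number of arms (Proposition 4), and the conjecture follows (Theorem 5 and Corollary 6).

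Section 2 sets up the framework, and Section 3 states the results. Section 4 compares the bound with some exact values, and Section 5 concludes. All proofs are in the Appendix.

## 2 The sequential subset selection framework

The $K$ arms have distributions in a one-parameter exponential family,

$$
P_\theta(dy)=\exp\{\theta y-\psi(\theta)\}\,\mu(dy).
$$

Their parameters, listed by *rank*, are $\theta_1\ge\dots\ge\theta_K$, with ties ordered in a fixed way. We fix $b\in\{1,\dots,K-1\}$ and a real number $r>0$, and we put $w_j=e^{\theta_j}$ and $u_j=w_j^r$. For Bernoulli arms, $w_j$ is the odds of success. A selection is *correct* if it consists of the arms of ranks $1,\dots,b$.

We write $[n]=\{1,\dots,n\}$, and $e_t$ for the $t$-th elementary symmetric polynomial. For a nonincreasing positive vector $u=(u_1,\dots,u_n)$ and $0\le m\le n$, define

$$
L_m(u)=\frac{u_1\cdots u_m}{e_m(u)}.
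$$

The right side of (1) is $L_b(u)$, and $L_0(u)=L_n(u)=1$. The vector $u$ with its $j$-th entry deleted is denoted by $u_{-j}$.

### 2.1 Formalizing elimination and recruitment

An experiment runs as follows.

- At any time, there are $n$ *active* arms and a *quota* $m$ of arms still to be selected. Initially $n=K$ and $m=b$.
- In each round, every active arm is sampled once. The *tally* of an arm is the sum of its observations. The active tallies in decreasing order are $x_1\ge\dots\ge x_n$, and we say that the arm with tally $x_s$ is in *place* $s$. Ties are broken uniformly at random.
- After a round, the strategy may remove active arms, one at a time. An *elimination* lowers $n$ by one. A *recruitment* lowers both $n$ and $m$ by one. These decisions may depend on all past data and on independent randomness.
- The experiment stops when $m=0$ or $m=n$. The selected set consists of the recruited arms, together with the active arms if $m=n$.

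A strategy is *symmetric* if relabeling the arms relabels its decisions in the same way, in distribution.

### 2.2 The tabular perspective with random labels

Imagine that the ranks are assigned to the arms by a uniformly random permutation, and that an $\mathbb N\times K$ table of independent observations is then filled in, with one column per arm. The strategy reads each column until it removes the corresponding arm. For a symmetric strategy, $\mathbb P(\mathrm{CS})$ is the same under every labeling, so this randomization does not change it.

All active columns have been read to the same depth. Condition on the data and on the ranks of the arms already removed, and renumber the remaining ranks as $1,\dots,n$ in their original order. Let $\sigma(s)$ be the rank of the arm in place $s$. As we verify in Appendix B.1, the permutation $\sigma$ has conditional law

$$
\mathbb P_x(\sigma)\ \propto\ \prod_{s=1}^n w_{\sigma(s)}^{\,x_s}. \tag{2}
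$$

We write $\mathbb E_x$ for expectation under this law.

## 3 The probability of correct selection under elimination and recruitment

### 3.1 Examples of the effect of a single removal

The first two examples show that a proof has no room to lose anything.

**Example 1.** Take two Bernoulli arms and an integer $r$. The difference of the tallies is a random walk, stopped at $\pm r$. The gambler's ruin formula gives $\mathbb P(\mathrm{CS})=u_1/(u_1+u_2)$, so (1) is an equality.

**Example 2.** Suppose that $b$ tallies equal $r$ and the other $K-b$ equal $0$, and eliminate the arm in the last place. By (2), it has rank $j$ with probability $e_b(u_{-j})/\{(K-b)e_b(u)\}$. The elimination is a mistake if $j\le b$. If $j>b$, the bound for the remaining problem is $L_b(u_{-j})$. The expected bound after the elimination is therefore

$$
\sum_{j>b}\frac{e_b(u_{-j})}{(K-b)\,e_b(u)}\,L_b(u_{-j})=L_b(u).
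$$

So this removal leaves the bound exactly unbiased.

When the nonadaptive procedure stops, the conditional probability of selecting the ranks $S$, divided by $\prod_{j\in S}u_j$, is largest for the correct set. This implies (1). The same property can fail after an elimination.

**Example 3.** Take Bernoulli arms with $w=(10,2,1)$, $b=1$ and $r=2$, so that $u=(100,4,1)$. Suppose that the tallies are $(2,1,0)$. The eliminated arm has rank $1$, $2$ or $3$ with probabilities proportional to $6$, $110$ and $240$. The other two arms are then sampled until their tallies differ by $2$. Ranks 1 and 2 are selected with conditional probabilities

$$
\frac{110}{356}\cdot\frac{100}{101}+\frac{240}{356}\cdot\frac{100}{104}\approx0.9542
\qquad\text{and}\qquad
\frac{6}{356}\cdot\frac45+\frac{240}{356}\cdot\frac4{104}\approx0.0394 .
$$

Since $0.0394/4>0.9542/100$, the ratio is larger for rank 2 than for rank 1. The inequality $0.9542\ge L_1(u)\approx0.9524$ still holds, but it cannot be proved by comparing the correct set with each competitor.

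### 3.2 The lower bound under optimistic removal

We only need to restrict which arm can be removed, and how large the gap must be.

**Definition 1.** A strategy is *$r$-optimistic* if it stops almost surely under every labeling and

- it eliminates only the arm in the last place, and only when $x_m-x_n\ge r$;
- it recruits only the arm in the first place, and only when $x_1-x_{m+1}\ge r$.

The strategy is not required to act as soon as a gap of size $r$ appears, and the gap may exceed $r$ by any amount.

**Fact 1.** *The four LRL procedures (nonadaptive, with elimination, with recruitment, and with both) are symmetric and $r$-optimistic.*

This is checked in Appendix A. The next result says that an optimistic removal biases the bound upward, whatever the other tallies are.

**Proposition 4.** *Let $1\le b<n$, $w_1\ge\dots\ge w_n>0$ and $u_j=w_j^r$. Let $x_1\ge\dots\ge x_n$ be real numbers, and let $\sigma$ have the law (2). If $x_b-x_n\ge r$, then*

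$$
\sum_{j>b}\mathbb P_x\big(\sigma(n)=j\big)\,L_b(u_{-j})\ \ge\ L_b(u). \tag{3}
$$

*If $x_1-x_{b+1}\ge r$, then*

$$
\sum_{j\le b}\mathbb P_x\big(\sigma(1)=j\big)\,L_{b-1}(u_{-j})\ \ge\ L_b(u). \tag{4}
$$

The proof is in Appendices B.2–B.4. Adding these one-step biases over the removals gives our main result.

**Theorem 5.** *For arms in any one-parameter exponential family, every symmetric $r$-optimistic strategy satisfies*

$$
\mathbb P(\mathrm{CS})\ \ge\ \frac{\exp\{r(\theta_1+\dots+\theta_b)\}}{\sum_{S\subseteq[K],\,|S|=b}\exp\{r\sum_{j\in S}\theta_j\}}. \tag{5}
$$

**Remark 1.** Without symmetry, the same proof bounds the average of $\mathbb P(\mathrm{CS})$ over the $K!$ labelings. Equality holds in (5) in Example 1, and also whenever all the parameters coincide.

Fact 1 and Theorem 5 together settle the conjecture.

**Corollary 6.** *Inequality (1) holds for the LRL procedures with elimination, with recruitment, and with both, for all $K$, $b$ and $r$ and all success probabilities in $(0,1)$.*

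For design purposes, one wants a bound that does not involve the unknown parameters.

**Corollary 7.** *If $\theta_b-\theta_{b+1}\ge\delta$, then every symmetric $r$-optimistic strategy satisfies*

$$
\mathbb P(\mathrm{CS})\ \ge\ \Bigg[\sum_{k=0}^{\min(b,K-b)}\binom bk\binom{K-b}k e^{-kr\delta}\Bigg]^{-1}.
$$

For Gaussian arms with common variance $v$ and a gap of at least $\Delta$ between the $b$-th and $(b+1)$-th means, one can take $\delta=\Delta/v$.

## 4 Numerical illustrations

### 4.1 Exact probabilities for Bernoulli arms

For $r=1$, the procedure with both elimination and recruitment can be evaluated by hand. In the first round in which the active arms do not all agree, the set $B$ of successes has probability proportional to $\prod_{j\in B}w_j$. The arms outside $B$ are eliminated if $|B|\ge m$, and the arms in $B$ are recruited if $|B|\le m$. The remaining arms are tied, so the calculation recurses. It gives the following values.

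| Odds $w$ | $b$ | Exact $\mathbb P(\mathrm{CS})$ | Bound (1) |
|---|---|---|---|
| $(4,2,1)$ | 1 | $188/315\approx0.597$ | $4/7\approx0.571$ |
| $(4,3,2)$ | 2 | $82/175\approx0.469$ | $6/13\approx0.462$ |
| $(4,3,2,1)$ | 2 | $\approx0.367$ | $12/35\approx0.343$ |

### 4.2 Comparison with a union bound

A union bound over all pairs of a good and a bad arm, in the style of Paulson [1964], gives $\mathbb P(\mathrm{CS})\ge1-b(K-b)e^{-r\delta}$. For $K=10$, $b=5$ and $e^{-r\delta}=0.02$, this equals $0.5$, while Corollary 7 gives $0.649$. The two bounds agree to first order as $r\delta\to\infty$.

## 5 Summary

We proved that elimination and recruitment preserve the Levin–Robbins–Leu lower bound on the probability of correct selection, for any number of arms and any subset size. The reason is that each optimistic removal biases the bound upward. The argument covers all one-parameter exponential families and arbitrary timing of the removals.

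Two questions remain. First, Levin and Leu [2016] consider analogous bounds for more general "lattice events", such as selecting $b$ arms from among the best $b+1$. Our proof covers correct selection only. Second, the law (2) relies on all active arms having the same sample size, and we do not know what replaces (5) for algorithms that sample them unequally.

## A The LRL procedures are optimistic strategies

The LRL procedures use Bernoulli arms with success probabilities in $(0,1)$ and an integer $r\ge1$. After each round, they act as follows.

- The nonadaptive procedure stops and selects the $b$ leading arms if $x_b-x_{b+1}\ge r$.
- The elimination procedure eliminates every active arm whose tally is at most $x_m-r$.
- The recruitment procedure recruits every active arm whose tally is at least $x_{m+1}+r$.
- The combined procedure does both.

In each case, the remaining arms keep their tallies.

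*Proof of Fact 1.* All four procedures are symmetric. Stopping the nonadaptive procedure amounts to eliminating the $K-b$ trailing arms from the last place upward, and each of these eliminations is allowed by Definition 1.

For the other procedures, carry out the eliminations of a round first, from the last place upward. This does not change $x_m$, so each one is allowed. If the experiment has not stopped, the arm in place $m+1$ is still active. Now carry out the recruitments from the first place downward. Each lowers the quota by one, so the arm just outside the quota stays the same, and each recruitment is allowed.

Finally, from any state, suppose that for the next $r$ rounds the current $m$ leaders succeed and the other active arms fail. Then each procedure stops within those rounds. This event has probability bounded away from zero, so the procedures stop almost surely. ∎

## B Proofs

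### B.1 Proof of Theorem 5 (the lower bound) and Corollary 7

Assign the ranks at random as in Section 2.2, and let $\pi(k)$ be the rank of arm $k$. Call a removal a *mistake* if it eliminates an arm of rank at most $b$ or recruits an arm of rank greater than $b$. After $i$ removals, let $u^{(i)}$ list the values $u_j$ of the active arms in order of rank, and let $m_i$ be the quota. Define

$$
Y_i=\mathbf 1\{\text{no mistake in the first } i\text{ removals}\}\;L_{m_i}\big(u^{(i)}\big).
$$

Once the experiment has stopped, keep $Y_i$ constant. There are at most $K-1$ removals, so $Y_0=L_b(u)$ and $Y_{K-1}=\mathbf 1(\mathrm{CS})$. It suffices to prove that $\mathbb EY_{i+1}\ge\mathbb EY_i$.

Let $\mathcal G_i$ be generated by the observations and decisions up to and including removal $i+1$ (or the end of the experiment, if earlier), the tie-breaking up to that time, and the ranks of the first $i$ removed arms. Then $Y_i$ is $\mathcal G_i$-measurable.

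Suppose that removal $i+1$ takes place after round $t$. Let $t_k$ and $X_k$ be the sample size and tally of arm $k$ at that moment. The decision rules do not depend on $\pi$, so the likelihood of $\pi$ is proportional to

$$
\prod_{k=1}^K\exp\{\theta_{\pi(k)}X_k-t_k\psi(\theta_{\pi(k)})\}.
$$

Given the ranks of the first $i$ removed arms, their factors are constant. Every other arm has $t_k=t$, so the product of the factors $\exp\{-t\psi(\theta_{\pi(k)})\}$ over these arms is also constant. This proves (2) as the conditional law given $\mathcal G_i$.

If a mistake has already occurred, then $Y_{i+1}=Y_i=0$. Otherwise, the active arms with original rank at most $b$ are exactly the $m_i$ best active arms. Apply Proposition 4 to the active arms, with $m_i$ in place of $b$. Then $\mathbb E[Y_{i+1}\mid\mathcal G_i]$ is the left side of (3) for an elimination and the left side of (4) for a recruitment. In both cases, it is at least $Y_i$. This proves Theorem 5.

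For Corollary 7, note that $\binom bk\binom{K-b}k$ sets of size $b$ contain exactly $k$ ranks greater than $b$. For each of them, $\prod_{j\in S}u_j\le e^{-kr\delta}u_1\cdots u_b$. Substituting this in (5) gives the result. ∎

### B.2 Three lemmas on elementary symmetric polynomials

For the rest of the Appendix, fix $1\le b<n$ and $u_1\ge\dots\ge u_n>0$. For $J\subseteq[n]$, write $u_J=\prod_{j\in J}u_j$ and $e_t(J)=\sum_{S\subseteq J,\,|S|=t}u_S$. Thus $e_0(J)=1$, and $e_t(J)=0$ if $t<0$ or $t>|J|$. We abbreviate $J\cup\{k\}$ and $J\setminus\{k\}$ to $J+k$ and $J-k$.

Define

$$
g_j=\begin{cases}-1,& j\le b,\\[3pt] \dfrac{e_b(u)}{e_b(u_{-j})}-1=\dfrac{u_j\,e_{b-1}(u_{-j})}{e_b(u_{-j})},& j>b,\end{cases}
\qquad\qquad h_j=\frac{g_j}{u_j}.
$$

For $j>b$, we have $g_j>0$ and $L_b(u_{-j})=(1+g_j)L_b(u)$. Hence (3) is equivalent to

$$
\mathbb E_x\big[g_{\sigma(n)}\big]\ge0. \tag{6}
$$

We will use the inequality

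$$
h_j-h_l\le h_l\,g_j\qquad\text{whenever } j<l\text{ and } l>b. \tag{7}
$$

For $j\le b$, it reduces to $h_j\le0$. For $b<j<l$, it follows from

$$
\frac{h_j}{1+g_j}=\frac{e_{b-1}(u_{-j})}{e_b(u)}\le\frac{e_{b-1}(u_{-l})}{e_b(u_{-l})}=h_l .
$$

Next, put

$$
\Lambda_J(t)=\sum_{j\in J}g_j\,e_t(J-j),\qquad N_J(t)=\max\{-\Lambda_J(t),0\}.
$$

Both vanish if $t<0$ or $t\ge|J|$. For $k\notin J$, we have

$$
\Lambda_{J+k}(t)=g_k\,e_t(J)+u_k\Lambda_J(t-1)+\Lambda_J(t). \tag{8}
$$

Since $\sum_{j=1}^n e_b(u_{-j})=(n-b)e_b(u)$, we also have

$$
\Lambda_{[n]}(b)=(n-b)e_b(u)-\sum_{j=1}^n e_b(u_{-j})=0. \tag{9}
$$

When $J$ is understood and $0\le t\le|J|$, write

$$
q_j(t)=\frac{e_t(J-j)}{e_t(J)},\qquad \lambda(t)=\sum_{j\in J}g_j\,q_j(t)=\frac{\Lambda_J(t)}{e_t(J)} .
$$

Here $q_j(t)$ is the probability that $j\notin S$ when a set $S\subseteq J$ of size $t$ is drawn with probability proportional to $u_S$. In particular, $\sum_{j\in J}q_j(t)=|J|-t$.

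The first lemma is an association inequality of Chebyshev type.

**Lemma 8.** *Let $0\le t\le|J|-1$ and $H=J\cap[b]$. The numbers $d_j=q_j(t)-q_j(t+1)$, $j\in J$, are nonnegative and sum to one. Moreover, there is $\kappa\in[0,1]$ such that*

$$
\lambda(t+1)\ge\kappa\,\lambda(t)\qquad\text{and}\qquad(1-\kappa)\sum_{i\in H}q_i(t)\le1 .
$$

*Proof.* Newton's inequalities imply that $e_t^2\ge e_{t-1}e_{t+1}$ for nonnegative variables [Hardy, Littlewood and Pólya, 1952, §2.22]. The derivative of $e_{t+1}/e_t$ in any one variable has numerator $e_t^2-e_{t-1}e_{t+1}$, evaluated at the other variables. So $e_{t+1}/e_t$ is nondecreasing in each variable. It follows that

$$
\frac{q_j(t+1)}{q_j(t)}=\frac{e_{t+1}(J-j)/e_t(J-j)}{e_{t+1}(J)/e_t(J)}
$$

is at most one and is nondecreasing in $j$. Thus $d_j\ge0$. Also, $\sum_jd_j=(|J|-t)-(|J|-t-1)=1$.

Let $\kappa$ be the largest value of this ratio over $j\in H$, with $\kappa=0$ if $H$ is empty. Then $q_j(t+1)-\kappa q_j(t)$ is nonpositive on $H$, where $g_j<0$. It is nonnegative on $J\setminus H$, where $g_j>0$. Multiplying by $g_j$ and summing gives the first inequality. The second follows by summing $(1-\kappa)q_i(t)\le d_i$ over $i\in H$. ∎

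The second lemma concerns deleting one of the $b$ best ranks.

**Lemma 9.** *Let $k\le b$, $k\notin J$ and $0\le t\le|J|$. If $\Lambda_{J+k}(t)\ge0$, then $\Lambda_J(t-1)\ge0$ and $\Lambda_J(t)\ge0$.*

*Proof.* For $t=0$, this is immediate from (8). For $t\ge1$, equation (8) reads

$$
\Lambda_{J+k}(t)=e_t(J)\{\lambda(t)-1\}+u_k\,e_{t-1}(J)\,\lambda(t-1).
$$

Apply Lemma 8 at $t-1$. Since every $g_j\ge-1$, we have $\lambda(t)-\lambda(t-1)=-\sum_jg_jd_j\le1$. If $\lambda(t-1)$ were negative, both terms in the display would be negative, contrary to the assumption. So $\lambda(t-1)\ge0$, and then $\lambda(t)\ge\kappa\lambda(t-1)\ge0$. ∎

The third lemma concerns adding a rank that is worse than all those present.

**Lemma 10.** *Let $l>b$, $J\subseteq[l-1]$ and $0\le t\le|J|$. Put*

$$
\gamma=g_l\,e_t(J),\qquad a=u_lN_J(t-1),\qquad c=N_J(t),\qquad N=N_{J+l}(t),
$$

$$
\alpha=\frac{u_l\,e_{t-1}(J)}{e_t(J+l)},\qquad \beta=\frac{e_{t+1}(J)}{e_{t+1}(J+l)} .
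$$

*Then*

$$
\text{(i)}\ \ \gamma+(1-\alpha)N\ge c,\qquad\text{(ii)}\ \ \gamma+(1-\beta)N\ge a,\qquad\text{(iii)}\ \ \gamma+N\ge a+c .
$$

*Proof.* Write $e_s=e_s(J)$. Note that $\gamma>0$, that $\alpha,\beta\in[0,1]$, and that $\Lambda_{J+l}(t)\ge-N$.

*(i)* We may assume that $c>0$, so that $\lambda(t)<0$. If $t=0$, then $\alpha=0$, and (8) gives $\gamma-c=\Lambda_{J+l}(0)\ge-N$.

If $t\ge1$, Lemma 8 gives $\lambda(t)\ge\kappa\lambda(t-1)$. This forces $\lambda(t-1)<0$, and hence $\lambda(t-1)\le\lambda(t)$. By (8),

$$
\Lambda_{J+l}(t)=e_t\{g_l+\lambda(t)\}+u_le_{t-1}\lambda(t-1)\le e_t(J+l)\,\{g_l+\lambda(t)\}.
$$

Multiplying by $1-\alpha=e_t/e_t(J+l)$ gives $-(1-\alpha)N\le e_t\{g_l+\lambda(t)\}=\gamma-c$.

*(ii)* We may assume that $a>0$. If $t=|J|$, then $\beta=0$ and $\Lambda_J(t)=0$, so (8) gives $\gamma-a=\Lambda_{J+l}(t)\ge-N$.

Now let $t<|J|$. Using $1-q_j(s)=u_je_{s-1}(J-j)/e_s$, define

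$$
\rho=h_l+\frac{\Lambda_J(t-1)}{e_t}=h_l+\sum_{j\in J}h_j\{1-q_j(t)\},
\qquad
\rho'=\frac{\Lambda_J(t)}{e_{t+1}}=\sum_{j\in J}h_j\{1-q_j(t+1)\}.
$$

Then $\gamma-a=u_le_t\,\rho$, so we may assume that $\rho<0$. We claim that $\rho'\le\rho$.

Take $d_j$, $\kappa$ and $H$ from Lemma 8. By that lemma and (7),

$$
\rho'-\rho=\sum_{j\in J}(h_j-h_l)\,d_j\le h_l\sum_{j\in J}g_jd_j=h_l\{\lambda(t)-\lambda(t+1)\}\le h_l(1-\kappa)\lambda(t)=\eta\,\rho',
$$

where $\eta=h_l(1-\kappa)\,e_{t+1}/e_t\ge0$. Since $\rho<0$, and $h_j>0$ for $j\notin H$, we have

$$
h_l<\sum_{i\in H}\frac{1-q_i(t)}{u_i}\le\sum_{i\in H}\frac{1-q_i(t+1)}{u_i}=\frac{e_t}{e_{t+1}}\sum_{i\in H}q_i(t).
$$

If $\kappa=1$, then $\eta=0$. Otherwise, this bound and Lemma 8 give $\eta<(1-\kappa)\sum_{i\in H}q_i(t)\le1$. In both cases $0\le\eta<1$, so $\rho'\le\rho/(1-\eta)\le\rho$. This proves the claim.

By (8) and the claim,

$$
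\Lambda_{J+l}(t)=u_le_t\,\rho+e_{t+1}\,\rho'\le e_{t+1}(J+l)\,\rho .
$$

Multiplying by $1-\beta=u_le_t/e_{t+1}(J+l)$ gives $-(1-\beta)N\le u_le_t\,\rho=\gamma-a$.

*(iii)* If $a=0$, this follows from (i). If $c=0$, it follows from (ii). If both are positive, (8) gives $\gamma-a-c=\Lambda_{J+l}(t)\ge-N$. ∎

### B.3 The one-entry comparison

Fix $H\subseteq[b]$. For $b\le l\le n$, put $J_l=H\cup\{b+1,\dots,l\}$ and $n_l=|J_l|$. For $b<l\le n$, let $F_l$ and $G_l$ be nonnegative nondecreasing functions on the integers. For disjoint sets $S,M\subseteq J_l$, define

$$
A_l(S,M)=\prod_{k=b+1}^{l}F_k\big(|S\cap[k]|\big)\,G_k\big(|M\cap[k]|\big).
$$

In the application, $S$ holds the ranks in the leading places and $M$ holds the ranks in the trailing places other than the last. Let

$$
z_l(t)=\frac1{e_t(J_l)}\sum_{S\subseteq J_l,\ |S|=t}u_S\,A_l(S,J_l\setminus S),
$$

$$
V_l(t)=\sum_{S\subseteq J_l,\ |S|=t}\ \sum_{j\in J_l\setminus S}g_j\,u_S\,A_l\big(S,(J_l\setminus S)-j\big).
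$$

We set $z_l(t)=0$ unless $0\le t\le n_l$. Note that $V_l(t)=0$ unless $0\le t\le n_l-1$.

In $V_l(t)$, the rank $j$ is in the last place. The quantities $z_l(t)$ and $z_l(t+1)$ are the average weights when that place is counted as one more trailing place or as one more leading place. The next lemma compares $V_l(t)$ with both.

**Lemma 11.** *For all $b\le l\le n$ and all integers $t$,*

$$
V_l(t)\ \ge\ -N_{J_l}(t)\,\min\{z_l(t),\,z_l(t+1)\}. \tag{10}
$$

*In particular, if $\Lambda_{J_n}(t)\ge0$, then $V_n(t)\ge0$.*

*Proof.* Both sides of (10) vanish unless $0\le t\le n_l-1$, so assume that $t$ is in this range. We use induction on $l$. For $l=b$, we have $A_b\equiv1$, so $z_b(t)=z_b(t+1)=1$ and $V_b(t)=\Lambda_{J_b}(t)$. This gives (10).

Let $l>b$. Write $z=z_{l-1}$, and take $\gamma,a,c,N,\alpha,\beta$ from Lemma 10 with $J=J_{l-1}$. Splitting the sums according to the role of the rank $l$ gives

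$$
\begin{aligned}
V_l(t)&=F_l(t)\,G_l(n_l-1-t)\;\tilde V, & \tilde V&=\gamma z(t)+u_lV_{l-1}(t-1)+V_{l-1}(t),\\
z_l(t)&=F_l(t)\,G_l(n_l-t)\;\tilde z_0, & \tilde z_0&=\alpha z(t-1)+(1-\alpha)z(t),\\
z_l(t+1)&=F_l(t+1)\,G_l(n_l-1-t)\;\tilde z_1, & \tilde z_1&=(1-\beta)z(t)+\beta z(t+1).
\end{aligned}
$$

Since $F_l$ and $G_l$ are nondecreasing, the prefactor in the first line is at most each of the other two prefactors. It therefore suffices to prove that

$$
\tilde V+N\tilde z_0\ge0\qquad\text{and}\qquad\tilde V+N\tilde z_1\ge0 .
$$

By the induction hypothesis,

$$
\tilde V\ \ge\ \gamma z(t)-a\min\{z(t-1),z(t)\}-c\min\{z(t),z(t+1)\}. \tag{11}
$$

Write $y_+=\max(y,0)$. For the first inequality, bound the last minimum in (11) by $z(t)$, and use

$$
a\min\{z(t-1),z(t)\}\le\alpha N\,z(t-1)+(a-\alpha N)_+\,z(t).
$$

This gives

$$
\tilde V+N\tilde z_0\ \ge\ \big\{\gamma-c+(1-\alpha)N-(a-\alpha N)_+\big\}\,z(t).
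$$

The coefficient is the smaller of $\gamma-c+(1-\alpha)N$ and $\gamma-a-c+N$. Both are nonnegative by Lemma 10(i) and (iii).

For the second inequality, bound the first minimum in (11) by $z(t)$, and use

$$
c\min\{z(t),z(t+1)\}\le\beta N\,z(t+1)+(c-\beta N)_+\,z(t).
$$

This gives

$$
\tilde V+N\tilde z_1\ \ge\ \big\{\gamma-a+(1-\beta)N-(c-\beta N)_+\big\}\,z(t),
$$

which is nonnegative by Lemma 10(ii) and (iii). ∎

### B.4 Proof of Proposition 4 (the sign of the bias of one removal)

We first prove (3), in the equivalent form (6). Call places $1,\dots,b$ *leading* and places $b+1,\dots,n-1$ *trailing*.

**Step 1: reduction to caps.** Adding a constant to all tallies does not change (2), so assume that $x_n=0$. Put $y_s=x_s-r$ for leading places and $y_s=x_s$ for trailing places. Then every $y_s\ge0$, and

$$
\prod_{s=1}^n w_{\sigma(s)}^{x_s}=\prod_{s\le b}u_{\sigma(s)}\ \prod_{s<n}w_{\sigma(s)}^{y_s}.
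$$

The map $j\mapsto w_j^{y_s}$ is positive and nonincreasing. It is therefore a nonnegative linear combination of the indicators $\mathbf 1(j\le C)$, $C\in[n]$. After expanding the product, it suffices to prove that

$$
\sum_\sigma g_{\sigma(n)}\prod_{s\le b}u_{\sigma(s)}\ \prod_{s<n}\mathbf 1\{\sigma(s)\le C_s\}\ \ge\ 0 \tag{12}
$$

for every choice of *caps* $C_1,\dots,C_{n-1}\in[n]$.

**Step 2: caps at most $b$.** Fix distinct ranks, consistent with the caps, for all places with $C_s\le b$. We show that the corresponding part of the sum (12) is nonnegative.

All the fixed ranks lie in $[b]$, so the unused ranks form a set $J=H\cup\{b+1,\dots,n\}$ with $H\subseteq[b]$. Let $t$ be the number of leading places not yet filled. We claim that

$$
\Lambda_J(t)\ge0. \tag{13}
$$

Before any place is filled, (13) holds by (9). Filling a place deletes one rank $k\le b$. It lowers $t$ by one if the place is leading, and leaves $t$ unchanged otherwise. The last place is never filled in this step, so $t$ always stays below the number of unused ranks. Lemma 9 thus shows that (13) is preserved each time.

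**Step 3: caps greater than $b$.** Group the remaining terms by the set $S$ of ranks in the unfilled leading places and by the rank $j=\sigma(n)$. The unfilled trailing places then receive the ranks $M=(J\setminus S)-j$.

Let $C'_1\le\dots\le C'_t$ be the caps of the unfilled leading places. Filling these places in order shows that the number of admissible assignments of $S$ to them is

$$
\prod_{i=1}^t\big(|S\cap[C_i']|-i+1\big)_+=\prod_{l=b+1}^nF_l\big(|S\cap[l]|\big),
\qquad\text{where}\quad F_l(p)=\prod_{i:\,C_i'=l}(p-i+1)_+ .
$$

Each $F_l$ is nonnegative and nondecreasing. In the same way, the number of admissible assignments of $M$ to the unfilled trailing places is $\prod_{l=b+1}^nG_l(|M\cap[l]|)$, with each $G_l$ nonnegative and nondecreasing.

The part of (12) under consideration is therefore $V_n(t)$ times a positive constant, namely the product of the $u$-values in the leading places filled in Step 2. By (13) and Lemma 11, it is nonnegative. This proves (12), and hence (3).

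**Step 4: recruitment.** Suppose that $x_1-x_{b+1}\ge r$. Define

$$
w'_j=1/w_{n+1-j},\qquad u'_j=(w'_j)^r,\qquad x'_s=-x_{n+1-s},\qquad b'=n-b,
$$

and let $\sigma'(s)=n+1-\sigma(n+1-s)$. Then $\sigma'$ has the law (2) for $(w',x')$, and $x'_{b'}-x'_n=x_1-x_{b+1}\ge r$. Taking complements of subsets shows that

$$
L_{b'}(u')=L_b(u)\qquad\text{and}\qquad L_{b'}\big(u'_{-(n+1-j)}\big)=L_{b-1}(u_{-j})\quad\text{for } j\le b .
$$

Since $\sigma'(n)=n+1-\sigma(1)$, inequality (3) for $(w',x',b')$ is exactly (4). ∎
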